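# CONNECTEDNESS FROM A SINGLE COLON RELATION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rings are assumed to be commutative and Noetherian, with identity, and the unit ideal is given infinite height. The purpose of this note is to give an elementary proof of the Hochster–Huneke form of Faltings' connectedness theorem [HH2, Theorems 3.3 and 3.6]. It concerns a complete equidimensional local ring $(R,m)$ of dimension $n$, which need not be reduced or contain a field. It says that the five statements below are equivalent, and that when they hold, $R/\mathfrak A$ has connected punctured spectrum for each proper ideal $\mathfrak A$ with at most $n-2$ generators.

a) The module $H^n_m(R)$ is indecomposable.

b) $R$ has an indecomposable canonical module.

c) $R$ has a local $S_2$-ification (see (2.4)).

d) $\operatorname{Spec}R-V(\mathfrak b)$ is connected whenever $\operatorname{ht}\mathfrak b\ge2$.

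e) The graph $\Gamma_R$ on the minimal primes of $R$, in which $p$ and $q$ are adjacent when $\operatorname{ht}(p+q)=1$, is connected.

The standard proof of the connectedness assertion depends on the Hartshorne–Lichtenbaum vanishing theorem. The one given here uses no cohomology, duality, or normalization. Its main step treats a hypersurface $V(x)$ in a complete local domain. If $\Gamma_{R/xR}$ is disconnected, a short computation produces minimal primes $P,Q$ of $xR$ and a single element $c\neq0$ such that
$$c\in (x^tR_P\cap R)+(x^tR_Q\cap R)\qquad\text{for all }t.$$
This is impossible, since both summands tend to zero $m$-adically by Chevalley's lemma. Induction on the number of generators does the rest.

§2 contains the tools, all known in substance and all proved here. The theorem is proved in §3. We take for granted Cohen's structure theorem, Krull's theorems, the basic theory of depth and of regular local rings, and the formula $\operatorname{ht}P+\dim R/P=\dim R$ for complete equidimensional local rings [M]. Textbook duality enters only in (2.4), (2.5) and (3.6), to interpret conditions a)–c).

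## 2. Colon ideals and $S_2$-ification

We start with the computation. For $c=1$ it is essentially the one used in [HH2, (3.6)] to obtain Hartshorne's theorem [Ha] that depth two forces connectedness. We need to allow other multipliers.

**(2.1) Lemma.** *Let $I,J$ be ideals of a ring $B$ with $IJ=0$. Let $y,z\in I+J$, and suppose that $c\in B$ satisfies $c\,(yB:z)\subseteq yB$. Then $c=a+b$ with $ayI=0$ and $byJ=0$.*

*Proof.* Write $y=u+u'$ and $z=v+v'$, with $u,v\in I$ and $u',v'\in J$. Then $zu=uv=yv$, so $cu=by$ for some $b\in B$. Put $a=c-b$. Then $ay=cu'$ kills $I$, and $by=cu$ kills $J$. ∎

The multiplier comes from the "colon-capturing" argument familiar in tight closure theory (cf. [HH1]). It works in every characteristic.

**(2.2) Lemma.** *Let $x,y,z$ be part of a system of parameters of a complete local domain $R$. There is a nonzero $c\in R$ such that*
$$c\,\big((x^t,y^s)R:z^s\big)\subseteq(x^t,y^s)R\qquad\text{for all }s,t\ge1 .$$

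*Proof.* Extend $x,y,z$ to a system of parameters $x_1,\dots,x_n$. Let $C\subseteq R$ be a coefficient ring, so that $C$ is a field or a complete discrete valuation ring. Then $R$ is module-finite over the image $A$ of the map $C[[X_1,\dots,X_n]]\to R$ sending $X_i$ to $x_i$. Since $\dim A=n$, the kernel is a prime of height at most one in a factorial ring, and so is principal. Hence $A$ is Cohen–Macaulay, and the $x_i$ are a system of parameters for it.

Let $F\subseteq R$ be a free $A$-submodule of maximal rank, and choose $0\ne c\in A$ with $cR\subseteq F$. If $z^sw\in(x^t,y^s)R$, then $cw\in F$ and $z^s(cw)\in(x^t,y^s)F$. Since $x^t,y^s,z^s$ is a regular sequence on $F$, we get $cw\in(x^t,y^s)F\subseteq (x^t,y^s)R$. ∎

**(2.3) Lemma (Chevalley [C]).** *Let $K_1\supseteq K_2\supseteq\cdots$ be ideals of a complete local ring $(R,m)$ with zero intersection. For each $k$ we have $K_t\subseteq m^k$ for all large $t$.*

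*Proof.* Since $R/m^j$ is Artinian, the ideals $K_t+m^j$ have a constant value $L_j$ for large $t$, and $L_j=L_{j+1}+m^j$. Given $w_k\in L_k$, choose successively $w_{j+1}\in L_{j+1}$ with $w_{j+1}\equiv w_j \pmod{m^j}$. The limit of the $w_j$ lies in $K_t+m^j$ for all $t$ and $j$, hence in every $K_t$, and so it is zero. Thus $w_k\in m^k$, and $L_k=m^k$. ∎

The rest of this section is needed only for the equivalence of a)–e).

**(2.4) Discussion.** Let $(R,m)$ be complete and equidimensional of dimension $n$. Its canonical module $\omega$ is the Matlis dual of $H^n_m(R)$. Present $R$ as a quotient of a complete regular local ring, and factor out a maximal regular sequence in the kernel. This gives a surjection $A\to R$ with $A$ complete, Gorenstein, and of dimension $n$. We use two standard facts about a Gorenstein local ring $A$, writing $M^*=\operatorname{Hom}_A(M,A)$ for a finitely generated module $M$.

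1. If $A$ is complete, $M^*$ is the Matlis dual of $H_{m_A}^{\dim A}(M)$ [BH, 3.5.8].
2. If $M$ is maximal Cohen–Macaulay, the natural map $M\to M^{**}$ is bijective [BH, 3.3.10].

In particular, $\omega\cong R^*$.

Let $\mathbf j$ be the largest ideal of $R$ whose dimension as a module is less than $n$. It vanishes locally at every minimal prime, so it is nilpotent. Also $\mathbf j^*=0$, because every nonzero submodule of $A$ has dimension $n$. Thus $R/\mathbf j$ has the same spectrum and the same canonical module as $R$. By the maximality of $\mathbf j$, it has no embedded primes.

Following [HH2], when $\mathbf j=0$ an *$S_2$-ification* of $R$ is a module-finite $R$-subalgebra $S$ of the total quotient ring such that $\operatorname{Ann}_R(S/R)$ has height at least two and
$$\operatorname{depth}_{R_P}S_P\ge\min\{2,\operatorname{ht}P\}\qquad\text{for all }P\in\operatorname{Spec}R .\tag{$*$}$$
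In general the term refers to an $S_2$-ification of $R/\mathbf j$. We shall not need its uniqueness.

**(2.5) Proposition** (cf. [A]). *In the situation of (2.4), if $\mathbf j=0$ then $S=\operatorname{End}_R(\omega)$ is an $S_2$-ification of $R$.*

*Proof.* By adjunction $S=\operatorname{Hom}_R(R^*,R^*)\cong R^{**}$, and $R\to S$ becomes the natural map to the bidual. Let $P$ be a prime of $R$ and $P'$ its preimage in $A$. Both have height $n-\dim R/P$.

Dualizing a presentation of $R^*$ gives an exact sequence $0\to S\to A^i\to A^k$. Since $A_{P'}$ is Cohen–Macaulay, $(*)$ follows from the depth lemma. If $\operatorname{ht}P\le1$, then $R_P$ is maximal Cohen–Macaulay over $A_{P'}$, as it has no embedded primes. So $R_P\to S_P$ is bijective for these $P$.

By $(*)$, nonzerodivisors of $R$ are nonzerodivisors on $S$. Hence $S$ embeds as an $R$-algebra in $T\otimes_RS$, where $T$ is the total quotient ring of $R$. All primes of $T$ have height zero, so $T\otimes_RS=T$. Thus $R\subseteq S\subseteq T$, and the finitely generated module $S/R$ vanishes at all primes of height at most one. ∎

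## 3. The connectedness theorem

**(3.1) Remarks on earlier proofs.** For domains the theorem is due to Faltings [F1, F2]. Brodmann and Rung [BR] derived it from the Mayer–Vietoris sequence, the nonvanishing of $H^n_m(R)$, and the Hartshorne–Lichtenbaum theorem. The proofs in [HH2], [BS, Chapter 19] and [V] follow that route.

Under condition e), the conclusion also follows from Grothendieck's connectedness theorem [G, XIII, 2.1], as is pointed out in [X]. The essential case of Grothendieck's theorem is (3.4) below, and the passage from that case to the general one is the customary argument with components. Compare [FOV, §3.1], where the essential case is treated by normalization and cohomology.

What we contribute is the proof of (3.4). It rests on Cohen's theorem and Chevalley's lemma, which are already among the ingredients of the usual proof of Hartshorne–Lichtenbaum vanishing [BS, Chapter 8]. The nearest antecedent known to us is the observation in [HH2, (3.2)] that, in positive characteristic, connectedness follows from the deep theorem that the absolute integral closure $R^+$ is Cohen–Macaulay. Here the one element $c$ of (2.2) does the work of $R^+$.

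**(3.2) Definition.** A *separation* of an equidimensional local ring is a pair of ideals $I,J$, neither of them nilpotent, such that $IJ$ is nilpotent and $\operatorname{ht}(I+J)\ge2$. Both ideals are necessarily proper.

The next lemma is the usual translation between components and open sets (cf. [Ha], [HH2]).

**(3.3) Lemma.** *For an equidimensional local ring $R$, each of the conditions d) and e) is equivalent to the absence of a separation.*

*Proof.* Assume e), and let $\operatorname{ht}\mathfrak b\ge2$. The irreducible sets $V(p)-V(\mathfrak b)$, for $p$ minimal, cover $\operatorname{Spec}R-V(\mathfrak b)$. Those belonging to adjacent vertices share a prime of height one. This gives d).

If $I,J$ is a separation, then $V(I)$ and $V(J)$ cut $\operatorname{Spec}R-V(I+J)$ into two disjoint closed sets. Each contains a minimal prime, since neither ideal is nilpotent. So d) excludes separations.

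If e) fails, divide the minimal primes into two nonempty classes with no edge between them, and let $I$ and $J$ be the intersections of the two classes. Then $IJ$ is nilpotent, while $I$ and $J$ are not. A prime containing $I+J$ contains a member of each class, and so has height at least two. Thus $I,J$ is a separation. ∎

We come to the main step.

**(3.4) Proposition.** *Let $(R,m)$ be a complete local domain of dimension $n$, and let $0\ne x\in m$. Then $R/xR$ is equidimensional of dimension $n-1$, and $\Gamma_{R/xR}$ is connected.*

*Proof.* The first assertion follows from the principal ideal theorem and the dimension formula.

Suppose that $I,J\subseteq m$ are the preimages of a separation of $R/xR$. Choose minimal primes $P,Q$ of $xR$ with $I\not\subseteq P$ and $J\not\subseteq Q$. Since $(I+J)/xR$ has height at least two, we can pick $y\in I+J$ outside the minimal primes of $xR$, and then $z\in I+J$ outside those of $(x,y)R$. Then $x,y,z$ is part of a system of parameters. Fix $c\ne0$ as in (2.2).

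Let $t\ge1$. Choose $k$ with $I^kJ^k\subseteq x^tR$ and put $s=2k$, so that $y^s,z^s\in I^k+J^k$. By (2.2), Lemma (2.1) applies in $R/x^tR$ to the ideals $I^k,J^k$ and the elements $y^s,z^s,c$. It gives $a,b\in R$ with
$$c=a+b,\qquad ay^sI^k\subseteq x^tR,\qquad by^sJ^k\subseteq x^tR .$$
Since $y^sI^k\not\subseteq P$ and $y^sJ^k\not\subseteq Q$, we conclude that
$$c\in(x^tR_P\cap R)+(x^tR_Q\cap R).$$

Here $c$, $P$ and $Q$ do not depend on $t$. The domain $R$ embeds in $R_P$ and in $R_Q$, so by Krull's intersection theorem each of the descending chains $x^tR_P\cap R$ and $x^tR_Q\cap R$ has zero intersection. By (2.3), $c$ lies in every power of $m$. Hence $c=0$, a contradiction. So $R/xR$ has no separation, and (3.3) finishes the proof. ∎

**(3.5) Theorem.** *Let $(R,m)$ be a complete equidimensional local ring of dimension $n$ with $\Gamma_R$ connected. If $\mathfrak A=(f_1,\dots,f_r)\subseteq m$ and $r\le n-2$, then $V(\mathfrak A)-\{m\}$ is connected.*

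*Proof.* We use induction on $r$, for all rings at once. If $r=0$, apply (3.3) with $\mathfrak b=m$.

Let $r>0$, and let $p$ be a minimal prime of $R$. The ring $R/(p+f_1R)$ is complete and equidimensional, has dimension at least $n-1$, and has a connected graph. This is trivial if $f_1\in p$, and is (3.4) otherwise. The induction hypothesis, applied to $f_2,\dots,f_r$ in this ring, shows that $X_p=V(p+\mathfrak A)-\{m\}$ is connected.

If $p$ and $q$ are adjacent, then $\dim R/(p+q)=n-1$, and so
$$\dim R/(p+q+\mathfrak A)\ge n-1-r\ge1.$$
Hence $X_p$ meets $X_q$. Since $\Gamma_R$ is connected, so is $\bigcup_pX_p=V(\mathfrak A)-\{m\}$. ∎

It remains to compare the hypotheses, and for this (2.1) serves a second time.

**(3.6) Theorem.** *For a complete equidimensional local ring $R$, conditions a)–e) are equivalent. Any one of them therefore implies the conclusion of (3.5).*

*Proof.* Matlis duality gives a) ⇔ b), and (3.3) gives d) ⇔ e). For the remaining implications we may assume that $\mathbf j=0$, by (2.4).

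An $S_2$-ification is module-finite over the complete ring $R$, so it is a finite product of local rings. It is therefore local exactly when it has no idempotents other than $0$ and $1$, that is, when its spectrum is connected. By (2.5), condition b) thus says that the particular $S_2$-ification $\operatorname{End}_R(\omega)$ is local. So it suffices to show that an arbitrary $S_2$-ification $S$ is local if and only if d) holds.

Assume d), and put $\mathfrak b=\operatorname{Ann}_R(S/R)$. We have $R_f=S_f$ for all $f\in\mathfrak b$, so $\operatorname{Spec}S-V(\mathfrak bS)$ is homeomorphic to the connected space $\operatorname{Spec}R-V(\mathfrak b)$. This open set is dense in $\operatorname{Spec}S$, because $\mathfrak b$ contains a nonzerodivisor of $R$, and hence of $S$. Thus $\operatorname{Spec}S$ is connected, and $S$ is local.

Conversely, suppose that $S$ is local and that $R$ has a separation $I,J$. After passing to powers we may assume that $IJ=0$. By $(*)$, the proper ideal $I+J$ contains an $S$-regular sequence $y,z$. Applying (2.1) in $S$ with $c=1$ gives $1=a+b$ with $ayI=byJ=0$. One of $a,b$ is a unit and $y$ is a nonzerodivisor, so $I=0$ or $J=0$, a contradiction. By (3.3), d) holds. ∎

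The same method yields Grothendieck's theorem, in which equidimensionality is not assumed. Call a closed set *$d$-linked* if it is a finite union of irreducible closed sets of dimension greater than $d$, any two of which are joined by a chain of these sets with consecutive intersections of dimension at least $d$.

**(3.7) Corollary (Grothendieck).** *Let $(R,m)$ be a complete local ring, let $f\in m$, and let $d\ge1$. If $X\subseteq\operatorname{Spec}R$ is $d$-linked, then $X\cap V(f)$ is $(d-1)$-linked.*

*Proof.* Write $X=\bigcup Z_i$ as in the definition. Each $Z_i\cap V(f)$ is $(d-1)$-linked, trivially if $f$ vanishes on $Z_i$ and by (3.4) otherwise. If $\dim (Z_i\cap Z_j)\ge d$, then $\dim (Z_i\cap Z_j\cap V(f))\ge d-1$. So some component of $Z_i\cap V(f)$ meets some component of $Z_j\cap V(f)$ in dimension at least $d-1$. The components of all the sets $Z_i\cap V(f)$ therefore form the required family. ∎

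**(3.8) Remarks.** In [HH2, (3.11)], Hochster and Huneke raise the possibility of an elementary proof that avoids local cohomology. They reduce it to showing that $R/xR$ has a local $S_2$-ification when $x$ is a parameter in a complete reduced $S_2$ local ring. For complete equidimensional $R$ of dimension $n\ge1$, condition e) says exactly that $\operatorname{Spec}R$ is $(n-1)$-linked. So (3.6) and (3.7) show that a)–e) always pass from $R$ to $R/xR$, the case $n=1$ being trivial. This includes the statement they isolate.

There are also variants of the theorem in which the bound on the number of generators is replaced by a vanishing hypothesis on the modules $H^i_{\mathfrak A}(R)$; see [HH2, (3.2)] and [V]. The induction in (3.5) uses the generators, and we make no claim about those variants.
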